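# A short proof of the Benoist–Liang theorem on decay of coefficients on homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be any closed subgroup of a semisimple Lie group $G$. Benoist and Liang proved that three exponents coincide: those measuring the decay of the coefficients of $L^2(G/H)$, their integrability, and the volume growth of $H$. They also bounded the common value below by a Lie-algebraic exponent. We prove this theorem in full from two elementary lemmas. The only structure theory of $G$ that we need is the Cartan decomposition with its integration formula. A supplement gives a short proof of their second main result, which contains the Benoist–Kobayashi temperedness criterion.

## 1. Introduction

### The theorem

Let $G$ be a noncompact semisimple Lie group with finitely many components, whose identity component has finite centre. This includes the noncompact real semisimple algebraic groups. Let $G=K\exp(\mathfrak a^+)K$ be a Cartan decomposition and $\rho$ the half-sum of the positive roots, counted with multiplicity. Put
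$$w(k_1e^Xk_2)=e^{2\rho(X)}\qquad(k_i\in K,\ X\in\mathfrak a^+).$$
The Haar measure of $E\subset G$ is written $|E|$.

Let $H$ be a closed subgroup, with left Haar measure $dh$ and modular function $\Delta_H(h)=|\det \mathrm{Ad}(h)|_{\mathfrak h}|^{-1}$. We regard
$$d\nu(h)=d\nu_H(h)=\Delta_H(h)^{-1/2}\,dh$$
as a measure on $G$ supported on $H$. Let $\lambda$ be the quasi-regular representation of $G$ on $L^2(G/H)$. If $\operatorname{ad}X$ preserves a subspace $\mathfrak e\subset\mathfrak g$, let $\rho_{\mathfrak e}(X)=\frac12\sum|\operatorname{Re}z|$, summed over the eigenvalues $z$ of $\operatorname{ad}X$ on $\mathfrak e$.

The four exponents of [BL] are as follows.

* $\theta$ is the infimum of the $t\in[0,1]$ such that every $f\in C_c(G/H)$ satisfies $|\langle\lambda(g)f,f\rangle|\le C_f\,w(g)^{t-1}$ for all $g\in G$.
* $p$ is the infimum of the $q\in[1,\infty]$ such that $\langle\lambda(\cdot)f,f\rangle\in L^q(G)$ for every $f\in C_c(G/H)$.
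* $\displaystyle\delta=\max\Big\{0,\ \limsup_{g\to\infty}\frac{\log\nu(\Omega g\Omega)}{\log|\Omega g\Omega|}\Big\}$, where $\Omega\subset G$ is any compact set with nonempty interior.
* $\beta=\sup_{X\in\mathfrak h}\rho_{\mathfrak h}(X)/\rho_{\mathfrak g}(X)$, with $0/0=0$.

We also use the Poincaré integral and its abscissa of convergence:
$$I_H(t)=\int_H w^{-t}\,d\nu_H,\qquad \sigma=\inf\{t>0: I_H(t)<\infty\}.$$

**Theorem 1** (Benoist–Liang). *For every closed subgroup $H$ of $G$,*
$$\theta=\delta=\sigma=1-\frac1p\ \ge\ \beta .$$

This is Theorem A of [BL], together with the equality $\delta=\sigma$, which is proved separately there.

### Previous work

Benoist and Kobayashi treated reductive $H$ in [BK1]. In [BK2] they showed that, when $H$ has finitely many components, $L^2(G/H)$ is tempered if and only if $\beta\le\frac12$. For discrete $H$, Lutsko, Weich and Wolf [LWW] proved $\max(\theta,\frac12)=\max(\delta,\frac12)$, following work of Edwards and Oh [EO] on Anosov subgroups.

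To my knowledge, the proof in [BL] is the only previous proof of Theorem 1. Later work, such as [Sk], quotes it. That proof has two main parts.

1. To bound coefficients, it uses a partition of unity to localise in the big Bruhat cell, and estimates $\int\varphi_1(g^{-1}xg)\varphi_2(x)\,dx$ in Bruhat coordinates. It estimates $|BgB|$ by a second Bruhat computation and a stability lemma for the Cartan projection.
2. To prove $\beta\le\theta$, it studies the dynamics of $e^{tX}$ near the base point of $G/H$. This uses the Jordan decomposition of $X$, an adapted chart, polynomially shrinking neighbourhoods, and a volume lemma from [BK2].

### What is new

The contribution of this paper is the proof, which dispenses with these tools. It rests on two observations.

1. Positive coefficients satisfy a Harnack-type inequality, which is just an inclusion of sets (Lemma 3(b)). A coefficient at $g$ is therefore bounded by the *average* of another coefficient over $BgB$, and Fubini's theorem computes that average.
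2. A single volume bound holds in every closed subgroup (Lemma 2). Applied to $G$, it gives the required lower bound for $|BgB|$. Applied to $H$, it gives $\beta\le\delta$.

The complete proof occupies §§2–4 and uses no result of the papers just cited.

Several ingredients are borrowed. The test functions $f_B$, and the use of Fubini's theorem and Hölder's inequality to bound volumes by coefficients, come from [BL, §5.4]. Step 4 in §4 is the standard argument, as in [BL]. Comparing a count with a smoothed count is familiar from lattice point problems [EM]. The double counting in Lemma 2 is a usual product-set argument (cf. [Ta]). The link between $\rho$-functions and volumes of intersections is from [BK1].

**Notation.** We write $a\ll b$ if $a\le cb$ for a constant $c$ independent of the running variable ($g$, $h$ or $Y$). We write $a\asymp b$ if $a\ll b\ll a$.

## 2. Volumes

Let $T$ be an invertible operator on a Euclidean space, with singular values $s_i$ and eigenvalues $z_i$. Let $\Lambda T$ be the induced operator on the full exterior algebra. It has norm $\prod\max(1,s_i)$ and spectral radius $\prod\max(1,|z_i|)$. Hence
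$$W(T):=\prod_i\max(s_i,s_i^{-1})^{1/2}=\|\Lambda T\|\,|\det T|^{-1/2}$$
is continuous and submultiplicative, and the spectral radius formula gives
$$\lim_{n\to\infty}W(T^n)^{1/n}=\prod_i\max(|z_i|,|z_i|^{-1})^{1/2}\le W(T).\tag{1}$$

Give $\mathfrak g$ the usual inner product, for which $\mathrm{Ad}\,K$ is orthogonal and $\operatorname{ad}\mathfrak a$ is symmetric. The singular values of $\mathrm{Ad}(k_1e^Xk_2)$ are $1$ and the numbers $e^{\alpha(X)}$, where $\alpha$ runs over the roots with multiplicity. Thus $w(g)=W(\mathrm{Ad}\,g)\ge1$. By submultiplicativity,
$$w(xgy)\asymp w(g)\quad\text{uniformly for $x,y$ in a given compact set.}\tag{2}$$

In Cartan coordinates, Haar measure has density $\prod_{\alpha>0}(\sinh\alpha(X))^{\dim\mathfrak g_\alpha}\le e^{2\rho(X)}$ [Kn, Prop. 5.28]. Since $\rho(X)\gg\|X\|$ on $\mathfrak a^+$, we obtain
$$w(g)\to\infty\ \text{ as } g\to\infty,\qquad \int_G w^{-s}<\infty\ \text{ for } s>1.\tag{3}$$
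If $G$ is disconnected, apply the integration formula to the identity component and use (2).

**Lemma 2.** *For every compact neighbourhood $B$ of $e$ in $G$,*
$$\nu(BhB)\gg W(\mathrm{Ad}(h)|_{\mathfrak h})\qquad(h\in H).$$

*Proof.* Let $m$ be the left Haar measure of $H$. Fix a closed ball $D\subset\mathfrak h$ centred at $0$ on which $\|\operatorname{ad}_{\mathfrak g}Y\|<\log2$. Fix a compact symmetric neighbourhood $U\subset B$ of $e$ in $H$ with $U^2\subset\exp D$. Let $T=\mathrm{Ad}(h)|_{\mathfrak h}$, with singular values $s_i$, and put $Q=U^2\cap hU^2h^{-1}$.

We first bound $m(Q)$. An element of $Q$ can be written $e^Y=he^{Y'}h^{-1}$ with $Y,Y'\in D$. Then
$$e^{\operatorname{ad}Y}=\mathrm{Ad}(h)\,e^{\operatorname{ad}Y'}\,\mathrm{Ad}(h)^{-1}.$$
By the choice of $D$, the logarithm series at $e^{\operatorname{ad}Y}$ and $e^{\operatorname{ad}Y'}$ converges to $\operatorname{ad}Y$ and $\operatorname{ad}Y'$ respectively. The series commutes with conjugation term by term, so $\operatorname{ad}Y=\operatorname{ad}(TY')$. As $\mathfrak g$ has trivial centre, $Y=TY'$. Thus $Q\subset\exp(D\cap TD)$.

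The set $D\cap TD$ lies in a box, parallel to the axes of the ellipsoid $TD$, with sides $\min(1,s_i)\operatorname{diam}D$. Since $\exp$ has bounded Jacobian on $D$,
$$m(Q)\ll\prod_i\min(1,s_i).$$

Next, for $z\in H$ let $E_z=U\cap zUh^{-1}$. This set is empty unless $z\in UhU$. If $x_0\in E_z$, then $x_0^{-1}E_z\subset Q$, so $m(E_z)\le m(Q)$. For $x\in U$, we have $x\in E_z$ exactly when $z\in xhU$. By Fubini's theorem,
$$m(U)^2=\int_U m(xhU)\,dm(x)=\int_H m(E_z)\,dm(z)\le m(UhU)\,m(Q).$$
Hence $m(UhU)\gg\prod\max(1,s_i^{-1})$. On $UhU$, the density of $\nu$ with respect to $m$ is $\asymp|\det T|^{1/2}=\prod s_i^{1/2}$. Multiplying these two estimates gives $\nu(UhU)\gg W(T)$. ∎

By (2), for every compact $B\subset G$ and every $t>0$,
$$\nu(BgB)\ll w(g)^t\,I_H(t).\tag{4}$$
Now apply Lemma 2 and (4) with $H=G$, and use (3). For compact $B$ with nonempty interior, we get
$$w(g)\ll|BgB|\ll w(g)^s\qquad\text{for every }s>1.\tag{5}$$
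For the lower bound, take an interior point $b$ of $B$ and apply the lemma to $B_0=b^{-1}B\cap Bb^{-1}$, noting that $BgB\supset bB_0gB_0b$.

It follows that
$$\delta=\inf\{t>0:\ \nu(BgB)\ll w(g)^t\ \text{ for every compact }B\subset G\}.\tag{6}$$
Indeed, (3) and (5) give $\log|\Omega g\Omega|/\log w(g)\to1$ as $g\to\infty$. Since $g\mapsto\nu(\Omega g\Omega)$ is locally bounded, $\delta$ is the infimum of the $t>0$ with $\nu(\Omega g\Omega)\ll w(g)^t$. Any compact $B$ is covered by finitely many sets $\Omega x_i$, and also by finitely many sets $y_j\Omega$. Then $BgB\subset\bigcup_{i,j}\Omega x_igy_j\Omega$, so by (2) the bound passes from $\Omega$ to $B$. In particular, $\delta$ does not depend on $\Omega$.

## 3. Positive coefficients

We recall the definition of $\lambda$ (see [BHV, Appendices B.1 and E.1]). There are a continuous function $r>0$ on $G$ with $r(xh)=\Delta_H(h)r(x)$ for $h\in H$, and a Radon measure $\mu$ on $G/H$, such that
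$$\int_{G/H}\int_H\varphi(xh)\,dh\,d\mu(xH)=\int_G\varphi(x)r(x)\,dx\tag{7}$$
for all Borel $\varphi\ge0$. The group $G$ acts unitarily on $L^2(G/H,\mu)$ by
$$(\lambda(g)f)(xH)=\big(r(g^{-1}x)/r(x)\big)^{1/2}f(g^{-1}xH).$$

From now on, $B$ denotes a compact symmetric neighbourhood of $e$ in $G$. Put
$$c_B(g)=\int_B\nu(x^{-1}gB)\,dx.$$

**Lemma 3.**

(a) *For each $f\in C_c(G/H)$ there is $B$ with $|\langle\lambda(g)f,f\rangle|\ll c_B(g)$. For each $B$ there is $f\in C_c(G/H)$ with $c_B(g)\le\langle\lambda(g)f,f\rangle$.*

(b) *$c_B(g)\le c_{B^2}(g')$ for all $g'\in BgB$.*

(c) *For every Borel $\varphi\ge0$ on $G$,*
$$\int_G\varphi\,c_B=\int_H\int_B\int_B\varphi(xhy)\,dx\,dy\,d\nu(h).$$

*Proof.* (a) Let
$$f_B(xH)=\int_H 1_B(xh)\,r(xh)^{-1/2}\,dh=r(x)^{-1/2}\,\nu(x^{-1}B).$$
For Borel $u\ge0$ on $G/H$, formula (7) gives $\int u f_B\,d\mu=\int_B u(xH)\,r(x)^{1/2}\,dx$. For $u=\lambda(g)f_B$, the last integrand is $\nu(x^{-1}gB)$. Hence
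$$\langle\lambda(g)f_B,f_B\rangle=c_B(g).$$

If $|f_1|\le f_2$, then $|\langle\lambda(g)f_1,f_1\rangle|\le\langle\lambda(g)f_2,f_2\rangle$. So it suffices to compare the functions themselves.

The function $f_B$ vanishes outside the compact set $BH/H$ and is bounded by $\nu(B^2)\max_Br^{-1/2}$. It therefore lies below some $f\in C_c(G/H)$. Conversely, given $f\in C_c(G/H)$, choose $B$ with $\operatorname{supp}f\subset BH/H$. For $x\in B$ we have $f_{B^2}(xH)\ge\nu(B)\min_Br^{-1/2}>0$. So $|f|$ is at most a constant multiple of $f_{B^2}$.

(b) Write $g=ag'b$ with $a,b\in B$. Then $x^{-1}gB\subset(a^{-1}x)^{-1}g'B^2$. Take $\nu$-measures, integrate over $x\in B$, and use $a^{-1}B\subset B^2$.

(c) We have $c_B(g)=\int_H\int_B1_B(g^{-1}xh)\,dx\,d\nu(h)$. Multiply by $\varphi(g)$, integrate over $g$ first, and substitute $g=xhy$. ∎

## 4. Proof of Theorem 1

We prove $\theta\le\delta\le\sigma\le1-1/p\le\theta$, and then $\beta\le\delta$.

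**Step 1: $\theta\le\delta$.** Integrate Lemma 3(b) over $g'\in BgB$. Then apply Lemma 3(c) to $B^2$ with $\varphi=1_{BgB}$. This gives
$$|BgB|\;c_B(g)\ \le\ \int_{BgB}c_{B^2}\ \le\ |B^2|^2\,\nu(B^3gB^3).$$
By (5) and (6), $c_B\ll w^{t-1}$ for every $t>\delta$. Lemma 3(a) now gives $\theta\le\delta$.

**Step 2: $\delta\le\sigma$.** This follows from (4) and (6).

**Step 3: $\sigma\le1-1/p$.** Let $q\in[1,\infty]$ be any exponent allowed in the definition of $p$. (The value $q=\infty$ always is.) By Lemma 3(a), $c_B\in L^q(G)$. Let $q'$ be the conjugate exponent, and let $t>1/q'=1-1/q$. By (2), Lemma 3(c), Hölder's inequality and (3),
$$I_H(t)\asymp\int_Gw^{-t}c_B\le\|w^{-t}\|_{q'}\,\|c_B\|_q<\infty .$$

**Step 4: $1-1/p\le\theta$.** We may assume $\theta<1$. Let $\theta<t<1$. By (3), a function bounded by a multiple of $w^{t-1}$ lies in $L^q(G)$ whenever $q(1-t)>1$. So $p\le1/(1-t)$.

**Step 5: $\beta\le\delta$.** Let $t>\delta$. By Lemma 2 and (6),
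$$W(\mathrm{Ad}(h)|_{\mathfrak h})\ll\nu(BhB)\ll W(\mathrm{Ad}\,h)^t\qquad(h\in H).$$
Put $h=e^{nX}$ with $X\in\mathfrak h$, take $n$-th roots, and let $n\to\infty$. By (1), we get $\rho_{\mathfrak h}(X)\le t\,\rho_{\mathfrak g}(X)$.

This completes the proof of Theorem 1. ∎

**Remark.** Lemma 3 uses no Lie theory. Hence $\theta=\delta=\sigma=1-1/p$ holds for all closed subgroups of any noncompact, unimodular, second countable locally compact group that carries a continuous weight $w\ge1$ satisfying (2), (3) and the lower bound in (5).

## 5. Supplement: subgroups with finitely many components

This section is not needed for Theorem 1. It shows that the same weight gives a short proof of the second main result of [BL].

**Theorem 4** (Benoist–Liang). *If $H$ has finitely many components, then $\theta\le\max(\beta,\frac12)$. Hence $\theta=\beta$ whenever $\theta>\frac12$.*

The proof in [BL] uses induction in stages, a domination result from [BK2], spherical functions of Levi subgroups, and a theorem of Samei and Wiersma. We estimate $I_H(t)$ directly. The idea of enlarging the unipotent part of $H$ comes from [BK2].

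Neither $\beta$ nor the finiteness of $I_H(t)$ changes if we pass to identity components, divide by the finite centre, or conjugate $H$. So assume that $G=\operatorname{Aut}(\mathfrak g)^0=KAN$ and that $H$ is connected. Fix
$$\max(\beta,\tfrac12)<\tau<t.$$
By Theorem 1, it suffices to prove $I_H(t)<\infty$.

Call $(\mathfrak b,\mathfrak u)$ a *split pair* if $\mathfrak b\subset\mathfrak a$ is a subspace, $\mathfrak u\subset\mathfrak n$ is a subalgebra, and $[\mathfrak b,\mathfrak u]\subset\mathfrak u$. The closed subgroup $R=\exp\mathfrak b\,\exp\mathfrak u$ has left Haar measure $dY\,du'$ in the coordinates $e^Yu'$. The substitution $u'=e^{-Y/2}ue^{Y/2}$ has Jacobian $\Delta_R(e^Y)^{1/2}$. Therefore
$$d\nu_R=dY\,du\quad\text{in the coordinates } e^{Y/2}ue^{Y/2}.\tag{8}$$

**Lemma 5.** *For every split pair, and for $Y\in\mathfrak b$,*
$$J_{\mathfrak u}(Y):=e^{-\rho_{\mathfrak u}(Y)}\int_{\exp\mathfrak u}w(e^{Y/2}ue^{Y/2})^{-t}\,du\ \ll\ e^{-\tau\rho_{\mathfrak g}(Y)}.$$

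*Proof.* First let $\mathfrak u=\mathfrak n$. Give the compact space $G/AN$ its $K$-invariant probability measure. The coefficient of the constant function $1$ is then Harish-Chandra's function $\Xi$. His classical estimate [Kn, Prop. 7.15] states that $\Xi\ll w^{-1/2}(1+\log w)^d$ for some $d$. So $\theta\le\frac12$ for the subgroup $AN$.

Put $s=t-\tau+\frac12>\frac12$. By Theorem 1 and (8), the function
$$Y\longmapsto\int_Nw(e^{Y/2}ue^{Y/2})^{-s}\,du$$
is integrable on $\mathfrak a$. By (2), it changes by a bounded factor when $Y$ moves a distance at most $1$. It is therefore bounded.

The operators $\mathrm{Ad}(e^{Y/2}ue^{Y/2})$ and $\mathrm{Ad}(e^Y)$ have the same eigenvalues, so (1) gives $w(e^{Y/2}ue^{Y/2})\ge e^{\rho_{\mathfrak g}(Y)}$. Since $\rho_{\mathfrak n}=\frac12\rho_{\mathfrak g}$ on $\mathfrak a$,
$$J_{\mathfrak n}(Y)\ll e^{-(\frac12+t-s)\rho_{\mathfrak g}(Y)}=e^{-\tau\rho_{\mathfrak g}(Y)}.$$

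Now let $\mathfrak u\neq\mathfrak n$. As $\mathfrak n$ is nilpotent, the normaliser of $\mathfrak u$ in $\mathfrak n$ is larger than $\mathfrak u$. It is $\mathfrak b$-stable, so it contains a joint eigenvector $X\notin\mathfrak u$, say $[Y,X]=\alpha(Y)X$ for $Y\in\mathfrak b$. Put $\mathfrak u'=\mathfrak u\oplus\mathbb RX$. Then $(\mathfrak b,\mathfrak u')$ is a split pair, and $\rho_{\mathfrak u'}=\rho_{\mathfrak u}+|\alpha|/2$ on $\mathfrak b$.

Haar measure on $\exp\mathfrak u'$ is $dx\,du$ in both systems of coordinates $u'=e^{xX}u$ and $u'=ue^{xX}$. Use the first if $\alpha(Y)\le0$ and the second otherwise. In the respective cases,
$$e^{Y/2}u'e^{Y/2}=v\cdot e^{Y/2}ue^{Y/2}\quad\text{or}\quad e^{Y/2}ue^{Y/2}\cdot v,\qquad v=\exp\big(xe^{-|\alpha(Y)|/2}X\big).$$
For $|x|\le e^{|\alpha(Y)|/2}$, the element $v$ stays in a fixed compact set. Integrating over these $x$ only and using (2), we get $J_{\mathfrak u}\ll J_{\mathfrak u'}$. The lemma follows by induction on the codimension of $\mathfrak u$ in $\mathfrak n$. ∎

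The next lemma uses three classical facts about real algebraic groups. Let $\bar H$ be the identity component, in the usual topology, of the real Zariski closure of $H$.

* *Chevalley's theorem* [Bo, Cor. 7.9]: $[\bar{\mathfrak h},\bar{\mathfrak h}]=[\mathfrak h,\mathfrak h]$.
* *The Levi decomposition* [Mo]: $\bar H=(SC\times Z)\ltimes V$. Here $V$ is unipotent, $S$ is connected semisimple, and $C\times Z$ is the connected centre of the Levi factor. The group $C$ is a compact torus, and $Z\cong\mathbb R^k$ is the identity component of a split torus.
* *Conjugacy of split solvable subgroups* [Bo, §§15, 20]: the identity component of an $\mathbb R$-split solvable algebraic subgroup can be conjugated into $AN$, with the identity component of a given maximal split torus going into $A$.

**Lemma 6.** *After conjugation, $H$ is a normal subgroup of a closed group $F=K_FR$. Here $K_F$ is a compact group, $R$ comes from a split pair $(\mathfrak b,\mathfrak u)$, and $\rho_{\mathfrak f}\le\beta\rho_{\mathfrak g}$ on $\mathfrak b$.*

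*Proof.* Let $Z'$ be the projection of $H$ to $Z$. It is a vector subgroup, since $H$ is connected. Put $F=SCZ'V\supset H$. By Chevalley's theorem, $\mathfrak s\subset[\mathfrak f,\mathfrak f]\subset\mathfrak h$, so $H$ is normal in $F$. Take an Iwasawa decomposition $S=K_SA_SN_S$ and put
$$K_F=K_SC,\qquad\mathfrak b=\mathfrak a_S\oplus\mathfrak z',\qquad\mathfrak u=\mathfrak n_S\oplus\mathfrak v.$$
After conjugating $A_SZN_SV$ into $AN$ as above, this is a split pair and $F=K_FR$.

Let $Y\in\mathfrak b$. Since $\mathfrak h$ contains $\mathfrak s$ and projects onto $\mathfrak z'$, there is $X\in\mathfrak h$ with $X-Y\in\mathfrak c\oplus\mathfrak v$. By Engel's theorem, the ideal $\mathfrak v$ acts as zero on the composition factors of the $\mathfrak f$-modules $\mathfrak f$ and $\mathfrak g$. Elements of $\mathfrak c$ commute with $Y$ and have purely imaginary eigenvalues. So $\rho_{\mathfrak f}$ and $\rho_{\mathfrak g}$ each take the same value at $X$ as at $Y$. Using $[X,\mathfrak f]\subset\mathfrak h$, we conclude that
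$$\rho_{\mathfrak f}(Y)=\rho_{\mathfrak f}(X)=\rho_{\mathfrak h}(X)\le\beta\rho_{\mathfrak g}(X)=\beta\rho_{\mathfrak g}(Y).\qquad∎$$

*Proof of Theorem 4.* Left Haar measure on $F=K_FR$ is the image of $\Delta_F(x)\Delta_R(x)^{-1}\,dk\,dx$ under $(k,x)\mapsto kx$ [Kn, Prop. 5.26]. At $x=e^{Y/2}ue^{Y/2}$,
$$(\Delta_F/\Delta_R)^{1/2}(x)=e^{-\frac12\operatorname{tr}(\operatorname{ad}Y|\,\mathfrak f/\mathfrak r)}\le e^{\rho_{\mathfrak f}(Y)-\rho_{\mathfrak u}(Y)}.$$
So (2), (8) and Lemmas 5 and 6 give
$$I_F(t)\asymp\int_Rw^{-t}\Big(\frac{\Delta_F}{\Delta_R}\Big)^{1/2}d\nu_R\le\int_{\mathfrak b}e^{\rho_{\mathfrak f}(Y)}J_{\mathfrak u}(Y)\,dY\ll\int_{\mathfrak b}e^{(\beta-\tau)\rho_{\mathfrak g}(Y)}\,dY.$$
The last integral is finite because $\rho_{\mathfrak g}$ is a norm on $\mathfrak a$.

Since $H$ is normal in $F$, we have $\Delta_F|_H=\Delta_H$, and the quotient integral formula gives
$$I_F(t)=\int_{F/H}\Delta_F(x)^{-1/2}\int_Hw(xh)^{-t}\,d\nu_H(h)\,d(xH).$$
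The inner integral is therefore finite for some $x$. By (2), $I_H(t)<\infty$. ∎
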